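\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zg}{\tilde Z(\gamma)_{\mathbb R}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[TODA LATTICES WITH ARBITRARY SPECTRUM]{HOMOLOGY OF THE REAL ISOSPECTRAL VARIETIES OF TODA LATTICES WITH ARBITRARY SPECTRUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toda lattice, real algebraic varieties, Hessenberg varieties, braid groups}

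\begin{abstract}
We compute the homology of the compactified real isospectral varieties of Toda lattices without any restriction on the spectrum, so that eigenvalues may be repeated or non-real. For $\mathfrak{sl}(n,\R)$ we find the integral homology in closed form. Modulo elements of order two, it is a sum of homology groups of products of braid groups, indexed by alternating words. A real eigenvalue of multiplicity $m$ contributes braid groups on at most $m$ strands, and a conjugate pair of multiplicity $m$ contributes the braid group on $2m$ strands.

For an arbitrary split semisimple Lie algebra we construct an explicit finite complex from the faces of the Weyl chambers. It gives the rational homology for every spectrum and the integral homology for every real spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $\mathfrak g$ is a semisimple Lie algebra of rank $l$, split over $\R$, and $\mathfrak h$ is a split Cartan subalgebra. We write $\Delta\supset\Delta^+\supset\Pi=\{\alpha_1,\dots,\alpha_l\}$ for the roots, the positive roots and the simple roots. The Weyl group is $W$, with longest element $w_*$. The Chevalley generators are $h_{\alpha_i},e_{\pm\alpha_i}$, and $e_+=\sum_i e_{\alpha_i}$. The two standard Borel subalgebras are $\mathcal B^\pm$. We let $G\supset B^\pm=TN^\pm$ be the complex adjoint group with its split real structure.

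\subsection{The Toda lattices and their isospectral varieties}
The Toda lattice of $\mathfrak g$ is the flow
\[
\frac{dL}{dt}=\Big[L,\sum_i a_ie_{-\alpha_i}\Big],\qquad
L=e_++\sum_i\big(b_ih_{\alpha_i}+a_ie_{-\alpha_i}\big),\quad a_i,b_i\in\R .
\]
It preserves the Chevalley invariants $I_1,\dots,I_l$ of $L$, which form a real point $\gamma$ of $\mathfrak c=\mathfrak h_\C/W$. The corresponding $W$-orbit in $\mathfrak h_\C$ is the \emph{spectrum}. We call the spectrum \emph{real} if it lies in $\mathfrak h$, and \emph{simple} if no root vanishes on it.

Let $Z(\gamma)_\R$ be the level set. No signs are imposed on the $a_i$, so solutions may blow up. Flaschka and Haine \cite{FH} added the missing points as follows. By Kostant \cite{K78}, an element of $e_++\mathcal B^-$ with invariants $\gamma$ is $\Ad(n^{-1})C_\gamma$ for a unique $n\in N^-$, where $C_\gamma$ is a normal form. The \emph{compactified isospectral variety} $\Zg$ is the closure of the image of $Z(\gamma)_\R$ under $L\mapsto nB^+\in G/B^+$.

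The homology of $\Zg$ has been studied at two extremes. For simple real spectrum it is the real toric manifold of the Weyl chambers, described by Kodama and Ye \cite{KY} and by Casian and Kodama \cite{CK02}. Henderson \cite{He} obtained its Betti numbers in type $A$ from a theorem of Rains \cite{Ra}. For the other types see \cite{CPP,CKP,CYY} and the references there. For $\gamma=0$ it is the real Peterson variety. Casian and Kodama \cite{CK04} gave a chain complex for this variety, and computed its rational homology in all types and its integral homology for $A_2$ and $A_3$.

Much less is known about the other fibres. For simple non-real spectrum the torus is not split. The mod $2$ Betti numbers are then covered by Chenal and Manzaroli \cite{CM}, and type $A$ falls under Conjecture 1 of \cite{Ra}. With repeated eigenvalues the variety is in general singular and is not toric. Mart\'inez Torres \cite{MT} has recently treated repeated eigenvalues for \emph{symmetric} tridiagonal matrices. That is a different space, in which neither blow-ups nor Jordan blocks occur. The purpose of this paper is to treat $\Zg$ for all $\gamma$.

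\subsection{The result for type $A$}
For $\mathfrak g=\mathfrak{sl}(n,\R)$, the point $\gamma$ is the characteristic polynomial
\begin{equation}\label{f}
f(x)=\prod_{i=1}^r(x-\lambda_i)^{m_i}\prod_{j=1}^c Q_j(x)^{n_j}.
\end{equation}
Here $\lambda_1<\dots<\lambda_r$ are real and the $Q_j$ are distinct irreducible monic quadratics. We write $X_f$ for $\Zg$.

For $\mathbf a=(a_1,\dots,a_r)\in\Z_{\ge0}^r$ with $|\mathbf a|=\sum a_i=2k$, let $E(\mathbf a)$ be the number of words
\[
w_1>w_2\le w_3>w_4\le\cdots\le w_{2k-1}>w_{2k}
\]
in which the letter $i$ occurs $a_i$ times. In particular $E(0)=1$. Let $\Br_m$ be the braid group on $m$ strands, trivial for $m\le1$.

\begin{Theorem}\label{thmA}
For every $f$ and $k$,
\begin{equation}\label{main}
2H_k(X_f;\Z)\cong\bigoplus_{\mathbf a}
H_{k-|\mathbf a|/2}\Big(\prod_{i=1}^r\Br_{m_i-a_i}\times\prod_{j=1}^c\Br_{2n_j};\Z\Big)^{\oplus E(\mathbf a)},
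\end{equation}
where $0\le a_i\le m_i$ and $|\mathbf a|$ is even. Moreover
\begin{equation}\label{mod2}
\sum_k\dim H_k(X_f;\Z_2)\,t^k=\sum_{f=g_0g_1\cdots g_m}\ \prod_{i=1}^m\big(t+t^2+\dots+t^{\deg g_i-1}\big).
\end{equation}
The last sum runs over ordered factorizations into real monic polynomials, with $m\ge0$, $\deg g_0\ge 0$ and $\deg g_i\ge2$ for $i\ge1$.
\end{Theorem}

The group $2H_k$ determines $H_k$ up to summands $\Z_2=\Z/2\Z$. By the universal coefficient theorem, \eqref{mod2} gives the number of these summands. The theorem therefore determines $H_*(X_f;\Z)$ completely.

\begin{Corollary}\label{cor}
The rational Poincar\'e polynomial of $X_f$ is
\[
(1+t)^c\sum_{\mathbf a}E(\mathbf a)\,t^{|\mathbf a|/2}(1+t)^{\#\{i\,:\,m_i-a_i\ge2\}}.
\]
For an odd prime $p$, there is $p$-torsion in $H_*(X_f;\Z)$ if and only if some $m_i\ge2p$ or some $n_j\ge p$. There is an element of order $4$ if and only if some $m_i\ge4$ or some $n_j\ge2$. There is never an element of order $8$ or $p^2$.
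\end{Corollary}

For simple real spectrum this is Henderson's formula, and for $f=x^n$ it gives the Poincar\'e polynomial $1+t$ found in \cite{CK04}. Formula \eqref{main} also shows that the very different spectra $x^{2m}$ and $(x^2+1)^m$ have the same groups $2H_*$.

\subsection{The result for an arbitrary Lie algebra}
In Definition \ref{defC} we attach to $\gamma$ a finite complex $\mathcal C_*(\gamma)$ of free abelian groups and a finite complex $\mathcal D_*(\gamma)$ of rational vector spaces. Their generators and incidence numbers are given explicitly in terms of the root system, the roots vanishing at a point of the spectrum, and one involution in $W$.

\begin{Theorem}\label{thmB}
For every $\mathfrak g$ and every $\gamma$, we have $H_*(\Zg;\Q)\cong H_*(\mathcal D_*(\gamma))$. If the spectrum is real, with any multiplicities, then $H_*(\Zg;\Z)\cong H_*(\mathcal C_*(\gamma))$.
\end{Theorem}

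Outside type $A$ we do not determine the torsion for non-real spectrum.

Section 2 recalls the decomposition into subsystems. Theorem \ref{thmA} is proved in Sections 3 and 4, and Theorem \ref{thmB} in Sections 5 and 6. Two ideas are taken from earlier work. Reading off incidence numbers from a nearby toric fibre is the method of \cite{CK04}. Studying $2H_*$ by induction on real blow-ups is the method that Rains \cite{Ra} used for smooth wonderful models.

\section{Subsystems and their limits}

\subsection{Subsystems}
Put $\mathcal H=\mathcal B^+_\C\oplus\bigoplus_i\C e_{-\alpha_i}$, and consider the family of Hessenberg varieties
\[
\mathcal X=\{(\gamma,gB^+)\in\mathfrak c\times G/B^+\mid \Ad(g^{-1})C_\gamma\in\mathcal H\}\overset{\pi}{\longrightarrow}\mathfrak c .
\]
For $K\subset\Pi$, let $\mathcal X_K$ be the closed subset on which the coefficients of $e_{-\alpha}$, $\alpha\in\Pi\setminus K$, vanish. Let $\mathcal X_K^\circ\subset\mathcal X_K$ be the subset on which those with $\alpha\in K$ are all nonzero. Write $\mathfrak l_K$ for the standard Levi subalgebra, $W_K$ for its Weyl group and $w_K$ for the longest element of $W_K$. Put $\mathfrak c_K=\mathfrak h_\C/W_K$, and let $C^K_y$, $y\in\mathfrak c_K$, be the normal form in $\mathfrak l_K$. We use the following standard facts.

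\begin{Proposition}[see \cite{K78,FH,DPS,AC,Ba}]\label{known}
\
\begin{itemize}
\item[(a)] $\mathcal X$ is smooth. The map $g\mapsto gw_*B^+$ identifies the centralizer of $C_\gamma$ in $G$ with the fibre of $\mathcal X^\circ_\Pi$ over $\gamma$. These centralizers form a smooth family of connected abelian groups, whose Lie algebras have the basis $\nabla I_k(C_\gamma)$.
\item[(b)] For $y\in\mathfrak c_K$ over $\gamma$, let $n(y)\in N^-$ conjugate $C_y^K+\sum_{\alpha\in\Pi\setminus K}e_\alpha$ to $C_\gamma$. Then $(y,gB^+)\mapsto(\gamma,n(y)gB^+)$ maps the family $\mathcal X$ of $\mathfrak l_K$ bijectively onto $\mathcal X_K$.
\item[(c)] For simple spectrum, $\pi^{-1}(\gamma)$ is the smooth toric variety of the Weyl chambers in the coweight lattice.
\end{itemize}
\end{Proposition}

By (b) there is a map $\pi_K:\mathcal X_K\to\mathfrak c_K$. For a real point $y$ of $\mathfrak c_K$, the \emph{subsystem} $O_y$ is the set of real points of $\pi_K^{-1}(y)\cap\mathcal X_K^\circ$. By (a) it is an abelian Lie group of dimension $|K|$, with origin $n(y)w_KB^+$.

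\begin{Lemma}
$\Zg$ is the whole real locus of $\pi^{-1}(\gamma)$. It is thus the disjoint union of the $O_y$, for all $K$ and all real $y\in\mathfrak c_K$ over $\gamma$.
\end{Lemma}
\begin{proof}
The image of $Z(\gamma)_\R$ is the part of the real locus in the big cell $N^-B^+/B^+$. Each $O_y$ is the real locus of a smooth irreducible variety, so it suffices to show that this variety meets the big cell. By (b) we may take $K=\Pi$. Let $d_t\in T$ satisfy $\alpha_i(d_t)=t$ for all $i$. Then $d_t^{-1}\exp(tC_\gamma)d_t\to\exp(e_+)$ as $t\to0$. A computation in the principal $\mathfrak{sl}(2)$ puts $\exp(e_+)w_*B^+$ in the big cell. Hence $\exp(tC_\gamma)w_*B^+$ lies there for small $t\ne0$.
\end{proof}

\subsection{Limits of chains}
For a compact semi-algebraic set $X$, let $C_*(X)$ be the complex of semi-algebraic chains. It is functorial, has cross products and computes singular homology \cite{HLTV}. An oriented component of a subsystem is such a chain. Its boundary is a cycle supported on the subsystems of smaller dimension. The boundary is therefore an integer combination of oriented components of subsystems of dimension one less. Thus these components span a subcomplex.

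\begin{Lemma}\label{sp}
Let $\gamma_s$, $0\le s\le\varepsilon$, be a real polynomial arc with simple spectrum for $s>0$. Let $c$ be an oriented component of $O_{y_\varepsilon}$, and continue it to $c_s\subset O_{y_s}$ for $s>0$. Define $\spc(c)$ as the sum of the components of $O_{y_0}$ that lie in the closure of $\bigcup_s c_s$, with the limiting orientations. Then $\spc$ commutes with $\partial$.
\end{Lemma}
\begin{proof}
Over $s>0$ the family is trivial, compatibly with the subsystems. Let $\widehat c$ be the chain swept out by the $c_s$. The union of the $O_{y_s}$, $0\le s\le\varepsilon$, is a manifold with boundary that submerses onto $[0,\varepsilon]$. The remaining limit points of $\widehat c$ over $s=0$ lie in $\pi_K^{-1}(y_0)\setminus O_{y_0}$ and form a set of dimension less than $\dim c$. Hence
\[
\partial\widehat c=c-\spc(c)-\widehat{\partial c}.
\]
Apply $\partial$, and use the same identity for $\partial c$.
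\end{proof}

\section{The chain complex of factorizations for type $A$}

\subsection{Incidence numbers}
For a real monic polynomial $f$ of degree $n\ge0$ put $V_f=\R[x]/(f)$. A translation of $x$ removes the condition on the trace, so that for all $f$
\[
X_f=\{F_1\subset\dots\subset F_n=V_f\mid \dim F_i=i,\ xF_i\subset F_{i+1}\}.
\]
The $x$-invariant subspaces of $V_f$ correspond to the factorizations $f=gh$, through
\[
0\longrightarrow V_g\overset{h}{\longrightarrow}V_f\longrightarrow V_h\longrightarrow0 .
\]
Concatenation of flags gives an associative product $X_g\times X_h\to X_{gh}$, and hence a product of chains. The open subsystem $O_f$ consists of the flags $F_i=\operatorname{span}(v,xv,\dots,x^{i-1}v)$ with $v$ a unit of $V_f$. The other subsystems are the products $O_{g_1}\cdots O_{g_m}$.

Orient $V_f$ by $1,x,\dots,x^{n-1}$. For even $n>0$ this orients $\PP(V_f)$, and so its open subset $O_f$. We denote the resulting chain by $\omega_f\in C_{n-1}(X_f)$.

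Suppose that $g$ and $h$ have exponents $(p_i,k_j)$ and $(p_i',k_j')$ with respect to the factors in \eqref{f}. Put
\begin{equation}\label{const}
\langle g,h\rangle=(-1)^{\sum_{i>i'}p_ip'_{i'}}\prod_i\binom{p_i+p_i'}{p_i}_{\!-1}\prod_j\binom{k_j+k_j'}{k_j}.
\end{equation}
Here $\binom{p+p'}{p}_{-1}$ is the Gaussian binomial coefficient at $-1$. It is $0$ if $p$ and $p'$ are both odd, and is $\binom{\lfloor (p+p')/2\rfloor}{\lfloor p/2\rfloor}$ otherwise.

\begin{Lemma}\label{boundary}
If $\deg f$ is even and positive, then
\[
\partial\omega_f=2\sum\langle g,h\rangle\,\omega_g\omega_h ,
\]
where the sum is over $f=gh$ with $g,h$ of positive even degree.
\end{Lemma}
\begin{proof}
First let $f$ be squarefree. Take $f=gh$ with $a=\deg g>0$ and $b=\deg h>0$. For $v\in V_h$, let $\tilde v$ be its lift to $gV_f$. If $u\in V_g$ and $v\in V_h$ are units, then
\[
\text{the flag of } hu+s\tilde v\ \longrightarrow\ ([u],[gv])\in O_g\times O_h\qquad(s\to0),
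\]
because $g\cdot(hu+s\tilde v)=sg\tilde v$. This is the toric chart along $O_g\times O_h$.

The sphere $S(V_f)$ pushes forward to $2[\PP(V_f)]$. Use the coordinates $(u,s,v)\in S(V_g)\times\R_{>0}\times S(V_h)$ on it. Its boundary at $s=0$ is $\pm S(V_g)\times S(V_h)$. If $a$ and $b$ are odd, this pushes forward to zero in $\PP(V_g)\times\PP(V_h)$.

If $a$ and $b$ are even, then $(u,v)\mapsto hu+\tilde v$ preserves orientation and the sign is $(-1)^a=+1$. The map $(u,v)\mapsto([u],[gv])$ has degree $4\operatorname{sgn}\det(g|V_h)$. So $\omega_g\omega_h$ occurs in $\partial\omega_f$ with coefficient $2\operatorname{sgn}\det(g|V_h)=2(-1)^N$. Here $N$ counts the pairs $\alpha>\beta$ of a real root $\alpha$ of $g$ and a real root $\beta$ of $h$. This proves the squarefree case.

In general, choose an arc $f_s$ along which $\lambda_i$ splits into $m_i$ distinct real roots and $Q_j^{n_j}$ splits into $n_j$ distinct quadratics. Our orientations are continuous in the coefficients. Hence $\spc(\omega_{f_s})=\omega_f$, and $\spc(\omega_{g_s}\omega_{h_s})=\omega_g\omega_h$ when $(g_s,h_s)\to(g,h)$. Such a factorization is a choice of $p_i$ roots near each $\lambda_i$ and of $k_j$ quadratics near each $Q_j$. The sum of $(-1)^N$ over these choices is \eqref{const}. Now apply Lemma \ref{sp}.
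\end{proof}

\begin{Definition}
Let $\mathcal W_f$ be the free abelian group on the words $[g_0|g_1|\cdots|g_m]$, $m\ge0$, such that $f=g_0g_1\cdots g_m$ and $g_1,\dots,g_m$ have positive even degree. Such a word has degree $\sum_{i\ge1}(\deg g_i-1)$. Put
\[
d[g_0|g_1|\cdots|g_m]=\sum_{i=1}^m(-1)^{i-1}\sum_{g_i=gh}\langle g,h\rangle\,[g_0|\cdots|g_{i-1}|g|h|g_{i+1}|\cdots|g_m],
\]
again with $g,h$ of positive even degree.
\end{Definition}

We shall see in Section 4 that the $\langle g,h\rangle$ are the structure constants of an associative algebra, so $d^2=0$. Choose a point $p_g\in X_g$ for each $g$. By Lemma \ref{boundary} we have a chain map
\[
\Phi_f:(\mathcal W_f,2d)\longrightarrow C_*(X_f),\qquad
[g_0|g_1|\cdots|g_m]\longmapsto p_{g_0}\omega_{g_1}\cdots\omega_{g_m}.
\]

\subsection{A tower of partial flags}
Let $X^k$ be the space of partial flags $F_1\subset\dots\subset F_k\subset V_f$ with $xF_i\subset F_{i+1}$ for $i<k$. Then $X^0$ is a point and $X^{n-1}=X_f$. For $0\le k\le n-2$, let $\rho:X^{k+1}\to X^k$ forget $F_{k+1}$.

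If $F_k$ is not invariant, then $F_{k+1}=F_k+xF_k$ is determined. If it is invariant, then $F_{k+1}/F_k$ is an arbitrary line. So $\rho$ is a homeomorphism away from the invariant locus, over which it is the projection
\[
\bigsqcup_{f=gh,\ \deg g=k}X_g\times\PP(V_h)\longrightarrow\bigsqcup_{f=gh,\ \deg g=k}X_g .
\]
It follows that $\rho_*$ is surjective on chains, with the same kernel as this projection. Writing $\tilde C_*$ for the kernel of the augmentation, we obtain a quasi-isomorphism
\begin{equation}\label{kernel}
\bigoplus_{f=gh,\ \deg g=k}C_*(X_g)\otimes\tilde C_*(\PP(V_h))\overset{\simeq}{\longrightarrow}\ker\rho_* .
\end{equation}
The spaces $X^k$ are in general singular, and we handle this by letting $f$ vary.

\begin{Lemma}\label{surj}
The map $\rho_*:H_*(X^{k+1};\Z_2)\to H_*(X^k;\Z_2)$ is surjective.
\end{Lemma}
\begin{proof}
We may assume $k\ge1$. Let $\mathcal X^k\to\R^n$ be the proper family formed by the $X^k$ for all monic $f$ of degree $n$. The pairs $(A,F_\bullet)$ of a real matrix and a partial flag with $AF_i\subset F_{i+1}$, $i<k$, form a vector bundle over a flag manifold. This bundle maps equivariantly to $\mathfrak{gl}(n,\R)$. The companion matrices are transversal to the conjugacy classes, so their preimage $\mathcal X^k$ is a manifold. Its dimension is
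\[
n+\sum_{i=1}^k(n-i)-\sum_{i=1}^{k-1}(n-i-1)=2n-1 .
\]
The invariant locus has dimension $n+k-1<2n-1$. Thus $\mathcal X^{k+1}\to\mathcal X^k$ is a proper map of manifolds, of degree one modulo $2$. It is therefore injective on mod $2$ cohomology over every open set $U\subset\R^n$. Passing to the direct limit over the neighborhoods $U$ of $f$, we find that $\rho^*$ is injective on the fibre.
\end{proof}

Call a chain map a \emph{$2$-equivalence} if it induces isomorphisms both on homology with coefficients in $\Z[1/2]$ and on the homology of the Bockstein operator on $H_*(-;\Z_2)$. Our complexes are bounded and torsion free, with finitely generated homology. We need three properties.
\begin{itemize}
\item[(P1)] A tensor product of $2$-equivalences is a $2$-equivalence, by the K\"unneth formula.
\item[(P2)] Consider a map between two short exact sequences of complexes whose mod $2$ connecting homomorphisms vanish. If the outer maps are $2$-equivalences, so is the middle one. Indeed, Bockstein homology then has long exact sequences, and the five lemma applies.
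\item[(P3)] The source and target of a $2$-equivalence have isomorphic groups $2H_k$. Indeed, their Bockstein spectral sequences agree from the second page on, so they have the same summands $\Z/2^j$ for $j\ge2$.
\end{itemize}

\begin{Proposition}\label{equiv}
$\Phi_f$ is a $2$-equivalence. Consequently $2H_k(X_f;\Z)\cong H_k(\mathcal W_f,d)$.
\end{Proposition}
\begin{proof}
We use induction on $n$, the cases $n\le1$ being trivial. Let $\mathcal W^k\subset(\mathcal W_f,2d)$ be the subcomplex spanned by the words with $m\ge1$ and $\deg g_m\le n-k$. For such a word, the map to $X^k$ does not depend on the factor $X_{g_m}$, and $\omega_{g_m}$ has positive dimension. So $\Phi_f$ induces maps $\Phi^k:\mathcal W_f/\mathcal W^k\to C_*(X^k)$. They form a diagram with exact rows,
\[
\begin{array}{ccccccccc}
0&\to&\mathcal W^k/\mathcal W^{k+1}&\to&\mathcal W_f/\mathcal W^{k+1}&\to&\mathcal W_f/\mathcal W^k&\to&0\\
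&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\ker\rho_*&\to&C_*(X^{k+1})&\to&C_*(X^k)&\to&0 .
\end{array}
\]
The mod $2$ connecting maps vanish in the upper row because the differential is even. They vanish in the lower row by Lemma \ref{surj}.

The upper left term is $\bigoplus\mathcal W_g\otimes\Z[h]$, summed over $f=gh$ with $\deg g=k$ and $\deg h$ even. It maps to \eqref{kernel} by $\Phi_g$ and $[h]\mapsto[\PP(V_h)]$. If $\deg h$ is even, the inclusion of the fundamental cycle in $\tilde C_*(\PP(V_h))$ is a $2$-equivalence. If $\deg h$ is odd, then $0\to\tilde C_*(\PP(V_h))$ is one. By (P1) and the induction hypothesis, the left arrow is a $2$-equivalence.

Since $\Phi^0$ is an isomorphism, (P2) shows that every $\Phi^k$ is a $2$-equivalence. Finally $\mathcal W^{n-1}=0$, so $\Phi^{n-1}=\Phi_f$. The last assertion follows from (P3), since $2H_*(\mathcal W_f,2d)=2\ker d/2\operatorname{im}d$.
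\end{proof}

\section{Homology for type $A$ and the braid groups}

Let $\Gamma$ be the divided power algebra over $\Z$. It has the basis $y^{(k)}$, of weight $2k$, with $y^{(k)}y^{(k')}=\binom{k+k'}{k}y^{(k+k')}$. Let $\Lambda_r$ be the exterior algebra on generators $\xi_1,\dots,\xi_r$ of weight $1$, and let $\Lambda_r^{\rm ev}$ be its even part.

For a connected weighted algebra $A$, let $\Omega(A)$ be the dual of its reduced bar complex. We place a word with $m$ letters and weight $N$ in homological degree $N-m$, and write $\Omega(A)_N$ for the part of weight $N$. The Eilenberg--Zilber theorem gives $\Omega(A\otimes A')\simeq\Omega(A)\otimes\Omega(A')$, compatibly with all gradings.

\begin{Lemma}\label{braid}
The complex $\bigoplus_{2k\le m}\Omega(\Gamma)_{2k}$ computes $H_*(\Br_m;\Z)$.
\end{Lemma}
\begin{proof}
The Fox--Neuwirth complex of $\Br_m$ is $\Omega(A)_m$, where $A$ has a basis $e_p$ of weight $p\ge0$ with $e_pe_{p'}=\binom{p+p'}{p}_{-1}e_{p+p'}$. This is due to Fuks and Vainshtein \cite{Fu,Va}; see \cite{ETW} for the formulation with bar complexes. Now $A=\Lambda_1\otimes\Gamma$, and $\Omega(\Lambda_1)$ has one generator in each weight, always in degree $0$.
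\end{proof}

\begin{Lemma}\label{words}
The part of $\Omega(\Lambda_r^{\rm ev})$ of multidegree $\mathbf a$ has free homology of rank $E(\mathbf a)$, concentrated in degree $|\mathbf a|/2$.
\end{Lemma}
\begin{proof}
Over any field the exterior algebra is Koszul, and a Veronese subalgebra of a Koszul algebra is Koszul \cite[Chapter 3]{PP}. So over every field the homology occurs only for words of $|\mathbf a|/2$ letters. Over $\Z$ it is then free and lies in the same degree.

It remains to compute the Euler characteristic. A basis consists of the sequences $w$ of content $\mathbf a$, cut into strictly decreasing blocks of even length. Thus $w_{2i-1}>w_{2i}$ for all $i$. A cut after $w_{2i}$ is forced if $w_{2i}\le w_{2i+1}$, and is optional otherwise. A sequence with an optional cut contributes zero, and the others are counted by $E(\mathbf a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
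Consider $\Lambda_r\otimes\Gamma^{\otimes r}\otimes\Gamma^{\otimes c}$, with divided power variables $y_i$ and $z_j$. To a polynomial $g$ with exponents $(p_i,k_j)$ assign the basis element
\[
e_g=\xi_1^{p_1\bmod2}\cdots\xi_r^{p_r\bmod2}\prod_iy_i^{(\lfloor p_i/2\rfloor)}\prod_jz_j^{(k_j)} .
\]
Then \eqref{const} says that $e_ge_h=\langle g,h\rangle e_{gh}$. So this algebra is graded by polynomials, and its even part is $R=\Lambda_r^{\rm ev}\otimes\Gamma^{\otimes r}\otimes\Gamma^{\otimes c}$. Since $d$ does not change $g_0$, we get
\[
(\mathcal W_f,d)=\bigoplus_{g\mid f}\Omega(R)_g\simeq\bigoplus_{\mathbf a}\Omega(\Lambda^{\rm ev}_r)_{\mathbf a}\otimes
\bigotimes_i\Big(\bigoplus_{2k\le m_i-a_i}\Omega(\Gamma)_{2k}\Big)\otimes
\bigotimes_j\Big(\bigoplus_{k\le n_j}\Omega(\Gamma)_{2k}\Big).
\]
Formula \eqref{main} follows from Proposition \ref{equiv}, Lemmas \ref{braid} and \ref{words}, and the K\"unneth theorem.

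By \eqref{kernel} and Lemma \ref{surj}, the mod $2$ Poincar\'e polynomials satisfy
\[
P_f(t)=1+\sum_{f=gh,\ \deg h\ge2}P_g(t)\,(t+\dots+t^{\deg h-1}).
\]
Iterating this gives \eqref{mod2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $m\ge2$ the rational Poincar\'e polynomial of $\Br_m$ is $1+t$. For every prime $p$, its integral homology has no element of order $p^2$, and has $p$-torsion exactly when $m\ge2p$ \cite{Co,Va}. Insert these facts in \eqref{main}, where the term $\mathbf a=0$ is always present.
\end{proof}

\begin{Example}
$\mathfrak{sl}(4,\R)$: There are nine types of spectrum. In each case $H_0=\Z$ and $H_3=0$.
\[
\begin{array}{l|l|l|l}
(m_i)&(n_j)&H_1&H_2\\ \hline
1,1,1,1&-&\Z^6\oplus\Z_2^5&\Z^5\oplus\Z_2\\
2,1,1&-&\Z^4\oplus\Z_2^4&\Z^3\oplus\Z_2\\
2,2&-&\Z^3\oplus\Z_2^3&\Z^2\oplus\Z_2\\
3,1&-&\Z^2\oplus\Z_2^3&\Z\oplus\Z_2\\
4&-&\Z\oplus\Z_2^2&\Z_4\\
1,1&1&\Z^2\oplus\Z_2^3&\Z\oplus\Z_2\\
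2&1&\Z^2\oplus\Z_2^2&\Z\oplus\Z_2\\
-&1,1&\Z^2\oplus\Z_2&\Z\oplus\Z_2\\
-&2&\Z\oplus\Z_2&\Z_4
\end{array}
\]
The fifth row agrees with the computation for $A_3$ in \cite{CK04}.
\end{Example}

\section{The chain complex for an arbitrary split Lie algebra}

\subsection{Admissible faces}
Fix a point $\lambda_0\in\mathfrak h_\C$ of the spectrum. Let $\Delta_0$ be the set of roots vanishing at $\lambda_0$, with $\Delta_0^+=\Delta_0\cap\Delta^+$ and Weyl group $W_0$. Since $\gamma$ is real, the elements of $W$ sending $\lambda_0$ to $\bar\lambda_0$ form a coset of $W_0$, and they all preserve $\Delta_0$. Hence there is a unique $\sigma\in W$ with
\[
\sigma\lambda_0=\bar\lambda_0,\qquad\sigma\Delta_0^+=\Delta_0^+ .
\]
The element $\sigma^2$ lies in $W_0$ and preserves $\Delta_0^+$, so $\sigma^2=1$. The spectrum is real exactly when $\sigma=1$.

By a \emph{face} we mean a closed face of some Weyl chamber in $\mathfrak h$, including $\{0\}$. We write $\beta(F)>0$ if the root $\beta$ is positive on the relative interior of $F$. A face stable under $\sigma$ is fixed pointwise. We call $F$ \emph{admissible} if $\sigma F=F$ and the roots in $\Delta_0^+$ are nonnegative on $F$.

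For a $\sigma$-fixed face $F$, let $\Delta_F$ be the set of roots vanishing on $F$. Put $\Delta_{0,F}=\Delta_0\cap\Delta_F$, with Weyl group $W_{0,F}$. Define
\begin{align*}
T_F&=\{t\in\operatorname{Hom}(\Z\Delta_F,\C^*)\mid\sigma(\bar t)=t\},\\
A_F&=\{t\in T_F\mid\beta(t)=1\text{ for all }\beta\in\Delta_{0,F}\},\\
U_F&=\{\chi\in\Q\Delta\mid\sigma\chi=-\chi,\ \chi\text{ is fixed by }W_{0,F}\}.
\end{align*}
For $F\subset F'$ there are natural maps $T_F\to T_{F'}$ and $U_F\subset U_{F'}$, which we omit from the notation. Every element of $U_F$ vanishes on every $\sigma$-fixed face.

\begin{Lemma}\label{components}
The map $\pi_0(A_F)\to\pi_0(T_F)$ is injective. Its image consists of the components on which the $\sigma$-fixed simple roots of $\Delta_{0,F}$ are all positive.
\end{Lemma}
\begin{proof}
The simple roots of $\Delta_{0,F}$ are permuted by $\sigma$ and are part of a basis of $\Z\Delta_F$. They define a homomorphism $T_F\to(\R^*)^a\times(\C^*)^b$ with kernel $A_F$ and open image. The factor $\C^*$ belonging to a pair $\alpha\ne\sigma\alpha$ lifts to $T_F$ by $z\mapsto\mu(z)\,(\sigma\mu)(\bar z)$, where $\mu$ is a cocharacter dual to $\alpha$. So the homomorphism is onto on $\pi_1$, and the exact homotopy sequence gives the result.
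\end{proof}

\subsection{Incidence numbers}
Orient the Lie algebra of $T_F$ for every admissible $F$. Suppose that $F'$ is obtained from $F$ by adding one ray, with primitive coweight $\mu$. Put $[F:F']=\pm2$ if $\mu(-1)$ lies in the identity component of $T_F$, and $[F:F']=\pm1$ otherwise. The sign is $+$ when $\mu$, followed by the orientation of $T_{F'}$, gives the orientation of $T_F$. Let
\[
W(F,F')=\{w\in W_{0,F}\mid w\sigma=\sigma w,\ w\Delta^+_{0,F'}\subset\Delta_0^+\},\qquad
\epsilon_w=\prod_{\beta\in\Delta_0^+,\ w\beta<0}\beta^\vee(-1).
\]

\begin{Definition}\label{defC}
For an admissible face $F$, let $\mathcal C_F$ be the free abelian group on $\pi_0(A_F)$, placed in degree $l-\dim F$. For $t\in T_F$, let $\langle F;t\rangle$ be the generator that lies in the same component of $T_F$ as $t$, or zero if there is none. The complex $\mathcal C_*(\gamma)=\bigoplus_F\mathcal C_F$ has the differential
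\begin{equation}\label{dC}
\partial\langle F;t\rangle=\sum_{F'}[F:F']\sum_{w\in W(F,F')}\det(w)\,\langle F';t\epsilon_w\rangle\qquad(t\in A_F),
\end{equation}
where $F'\supset F$ runs over the admissible faces of dimension $\dim F+1$. We also put
\[
\mathcal D_*(\gamma)=\bigoplus_{F,\,j}\mathcal C_F\otimes\textstyle\bigwedge^jU_F,\qquad\partial(c\otimes\eta)=\partial c\otimes\eta ,
\]
with $\mathcal C_F\otimes\bigwedge^jU_F$ in degree $l-\dim F-j$.
\end{Definition}

The identity $\partial^2=0$ will follow from Proposition \ref{incidence}.

\begin{Example}
$\gamma=0$: The admissible faces are those of the dominant chamber, and each $A_F$ is trivial. For a simple root $\alpha$ we have $\alpha(\epsilon_w)=(-1)^{1-\operatorname{ht}(w\alpha)}$. So $w$ contributes to \eqref{dC} exactly when $w\alpha$ has odd height for all simple $\alpha\in\Delta_{F'}$. These elements form the sets $W^-_{[J]}$ of \cite{CK04}, and we recover the incidence numbers of that paper up to sign.
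\end{Example}

\begin{Example}
Simple spectrum: Here $W_0=1$, and all $U_F$ are equal, of dimension $q=\dim\ker(\sigma+1)$. The complex splits according to the characters $\kappa$ of $\pi_0(T_{\{0\}})$. Let $\Sigma_\kappa$ be the simplicial complex of $\sigma$-fixed faces all of whose rays satisfy $\kappa(\mu(-1))=1$. After rescaling generators, the $\kappa$-part of $\mathcal C_*(\gamma)\otimes\Q$ is the augmented cochain complex of $\Sigma_\kappa$. Hence
\[
\dim H_k(\Zg;\Q)=\sum_\kappa\sum_j\binom qj\dim\tilde H^{l-1-k-j}(\Sigma_\kappa;\Q).
\]
\end{Example}

\begin{Example}
$G_2$: Suppose that $\lambda_0\ne0$ lies on a wall. If $\lambda_0$ is real, then $\mathcal C_2,\mathcal C_1,\mathcal C_0$ have ranks $2,12,6$, and $\partial$ is injective on $\mathcal C_2$. If $\lambda_0$ is imaginary, there is one admissible ray, and the two terms of \eqref{dC} cancel. With the preceding examples, we obtain the rational Poincar\'e polynomial for every $\gamma$:
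\[
\begin{array}{l|l}
\text{real and simple}&1+9t\\
\text{real, nonzero, on a wall}&1+5t\\
\text{purely imaginary or zero}&(1+t)^2\\
\text{all other spectra}&1+t
\end{array}
\]
\end{Example}

\section{Proof of Theorem \ref{thmB}}

\subsection{Coordinates on the subsystems}
Put $\nu=\sum_{\beta\in\Delta_0^+}\beta^\vee$ and $\lambda_s=\lambda_0+s\nu$. Then $\bar\lambda_s=\sigma\lambda_s$. So the image $\gamma_s\in\mathfrak c$ is real, and it has simple spectrum for small $s>0$.

Let $F_K$ be the face of the dominant chamber cut out by $K\subset\Pi$. For a face $F=vF_K$, let $y_s(F)\in\mathfrak c_K$ be the image of $v^{-1}\lambda_s$. For $s>0$, this identifies the real points over $\gamma_s$ with the $\sigma$-fixed faces. For $s=0$, the points over $\gamma$ correspond to the $W_0$-orbits of faces. Each orbit contains exactly one face on which $\Delta_0^+$ is nonnegative, so the real points correspond to the admissible faces. We write $O_F(s)=O_{y_s(F)}$ and $O_F=O_F(0)$.

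The centralizer of $e_++\lambda$ lies in $B^+$, and so projects to $T$. Call this homomorphism $\iota_\lambda$. Conjugating by $N^-$, we regard it as defined on the centralizer of the normal form. We have $\iota_{w\lambda}=w\circ\iota_\lambda$, first for regular $\lambda$ and then for all $\lambda$ by continuity. By the Jordan decomposition, $\iota_\lambda$ kills the unipotent part of the centralizer. It maps the semisimple part isomorphically onto the common kernel of the roots vanishing at $\lambda$.

Apply this to the adjoint group of $\mathfrak l_K$ and to $v^{-1}\lambda_s$, and compose with $v$. For each $\sigma$-fixed $F$ we get homomorphisms
\[
\iota_F:O_F(s)\longrightarrow T_F ,
\]
which depend continuously on $s\ge0$. They are isomorphisms for $s>0$. For $s=0$ the image is $A_F$ and the kernel is a vector group. If $w\in W_0$ commutes with $\sigma$, then $O_{wF}=O_F$, and $\iota_{wF}=w\circ\iota_F$ on this subsystem.

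For $s>0$ there is a second natural base point on $O_F(s)$. It is the toric limit $p_F=\lim_{z\to\infty}\mu(z)\cdot w_*B^+$, where $\mu$ is a coweight in the relative interior of $F$ and $T$ acts through $\iota_{\lambda_s}^{-1}$. Let $\theta_F:O_F(s)\to T_F$ be the toric coordinate with $\theta_F(p_F)=1$. The next lemma compares the two coordinates. Product formulas of this kind go back to Kostant \cite{K79}.

\begin{Lemma}\label{base}
For $s>0$ we have $\theta_F=\iota_F\cdot t_F$, where $t_F=\prod_{\beta(F)>0}\beta^\vee(\beta(\lambda_s))$.
\end{Lemma}
\begin{proof}
Write $\lambda=\lambda_s$. We replace the normal form by its $N^-$-conjugate $e_++\lambda$ and compute in the simply connected group. Let $n_w\in N^-$ conjugate $e_++w^{-1}\lambda$ to $e_++\lambda$. Put $u_i(z)=\exp(ze_{-\alpha_i})$. Computations in $\mathfrak{sl}(2)$ give
\[
n_{s_i}=u_i(-\alpha_i(\lambda)),\qquad u_i(z)\in N^+\alpha_i^\vee(z)^{-1}\dot s_iN^+ ,
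\]
where $\dot s_i$ is a fixed representative of the simple reflection $s_i$. Multiplying along a reduced word, we get
\[
n_{w_*}\in N^+t(\lambda)^{-1}\dot w_*N^+,\qquad t(\lambda)=\prod_{\beta>0}\beta^\vee(\beta(\lambda)),
\]
with a representative $\dot w_*$ that does not depend on $\lambda$.

Take a fundamental representation, with highest weight $\varpi$, highest vector $v_+$ and lowest vector $v_-$. The flag $w_*B^+$ is represented by $v_-$. Decompose $v_-$ into weight vectors for the centralizer of $e_++\lambda$. Let $\xi$ be the coefficient of $v_-$ in the usual weight decomposition. Then $\xi\circ n_{w_*}^{-1}$ kills all components except the one of weight $\varpi$, which is a multiple of $v_+$. That component is therefore
\[
\frac{\xi(n_{w_*}^{-1}v_-)}{\xi(n_{w_*}^{-1}v_+)}\,v_+=c\,\varpi(t(\lambda))^{-1}v_+ ,
\]
with a constant $c\ne0$. Since $n_w$ fixes $v_-$, the component of weight $w\varpi$ is
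\begin{equation}\label{extreme}
c\,(w\varpi)\Big(\prod_{\beta\in w\Delta^+}\beta^\vee(\beta(\lambda))\Big)^{-1}n_wv_+ .
\end{equation}

Let $F=vF_K$. The point $p_F$ has the components \eqref{extreme} for $w\in vW_K$. The origin of $O_F(s)$ is $n_vw_KB^+$. The same calculation in the $\mathfrak l_K$-module generated by $v_+$ gives its components. They are \eqref{extreme} with a new constant and with the product restricted to $\Delta_F$. The omitted roots are exactly those with $\beta(F)>0$.

So if the origin has toric coordinate $\theta$, the number $(w\varpi)(\theta t_F^{-1})$ does not depend on $w\in vW_K$. Take $\varpi$ dual to $\alpha_i\in K$, and compare $w=v$ with $w=vs_i$. This gives $(v\alpha_i)(\theta t_F^{-1})=1$. The roots $v\alpha_i$ generate $\Z\Delta_F$, so $\theta=t_F$.
\end{proof}

As $s\to0$, the factors of $t_F$ with $\beta\notin\Delta_0$ converge to
\[
t_F^0=\prod_{\beta(F)>0,\ \beta\notin\Delta_0}\beta^\vee(\beta(\lambda_0)).
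\]
On each $W_{0,F}$-orbit of roots, $\beta(\lambda_0)$ is constant and the sum of the coroots is invariant. Hence $t^0_F\in A_F$. Also $t^0_{wF}=w(t^0_F)$ for $w\in W_0$ commuting with $\sigma$. We therefore use the coordinate
\[
\zeta_F=\iota_F\cdot t_F^0:O_F\longrightarrow A_F ,\qquad\text{which satisfies}\quad\zeta_{wF}=w\circ\zeta_F .
\]

For admissible $F$, we identify $\langle F;t\rangle$ with the component of $O_F$ lying over the corresponding component of $A_F$. We orient it by the limit of the invariant orientations of $O_F(s)\cong T_F$.

\subsection{The boundary map}
\begin{Proposition}\label{incidence}
The boundary of the chain $\langle F;t\rangle$ is given by \eqref{dC}.
\end{Proposition}
\begin{proof}
Every $\sigma$-fixed face is uniquely of the form $wF$, with $F$ admissible, $w\in W_0$ and $w\Delta^+_{0,F}\subset\Delta_0^+$. By uniqueness, $w$ commutes with $\sigma$. Orient $T_{wF}$ by transport under $w$. Let $(wF;t)$ be the oriented component of $O_{wF}(s)$, $s>0$, that contains $\theta_{wF}^{-1}(t)$. We claim that
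\begin{equation}\label{spF}
\spc(wF;t)=\langle F;w^{-1}(t)\epsilon_w\rangle .
\end{equation}

Take a point of $O_F$ with $\zeta_F=z$, and continue it to points of $O_{wF}(s)$. For $\beta\in\Delta_0$, the number $\beta(\lambda_s)=s\beta(\nu)$ is real and has the sign of $\beta$. By Lemma \ref{base}, the toric coordinates of the continued points lie in the component of
\[
w(z)\prod_{\beta\in-\Delta_0^+,\ \beta(wF)>0}\beta^\vee(-1)=w(z\epsilon_w).
\]
With Lemma \ref{components}, this proves \eqref{spF} up to orientation.

To compare orientations, use the frame of gradients of the invariants of $[\mathfrak l_K,\mathfrak l_K]$, which is continuous at $s=0$. By the Jacobian formula for basic invariants, its volume in $T_F$ is a constant times $\prod_\beta\beta(\lambda_s)$, where $\beta$ runs over $\Delta_F\cap\Delta^+$. Its volume in $T_{wF}$, pulled back by $w$, is the same constant times $\prod_\beta(w\beta)(\lambda_s)$. For $\beta\notin\Delta_0$, the ratio $(w\beta)(\lambda_s)/\beta(\lambda_s)$ tends to $1$. For $\beta\in\Delta_0$ it is a positive constant, by the choice of $w$. So the two limiting orientations agree, and \eqref{spF} holds.

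Now consider the toric fibre, and a $\sigma$-fixed face $F''$ obtained from an admissible $F$ by adding a ray $\mu$. The union $O_F(s)\cup O_{F''}(s)$ is a real line bundle over $O_{F''}(s)$. The element $\mu(-1)$ exchanges the two sides of the zero section, and on both sides the vector field $\mu$ points towards it. Hence
\[
\partial(F;t)=\sum_{F''}[F:F''](F'';t).
\]
The faces $F''$ are the $wF'$ with $F'\supset F$ admissible and $w\in W(F,F')$, and $[F:wF']=\det(w)[F:F']$. If $t\in A_F$, then $w^{-1}(t)=t$ for these $w$. Applying \eqref{spF} and Lemma \ref{sp} gives \eqref{dC}.
\end{proof}

Filter $\Zg$ by the closed unions of the subsystems of dimension at most $p$. If $\sigma=1$, the components of all $O_F$ are Euclidean spaces. The relative homology of the $p$th step is then concentrated in degree $p$, and $\mathcal C_*(\gamma)$ is the resulting cellular complex. This proves the second assertion of Theorem \ref{thmB}.

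\subsection{Non-real spectrum}
In general a component of $O_F$ is the product of a compact torus and a Euclidean space. Its rational cohomology is $\bigwedge U_F$, where a character $\chi$ gives the class of $d\arg(\chi\circ\zeta_F)/2\pi$. We must show that the filtration has no higher differentials. The reason is that these classes extend across the singularities.

\begin{Lemma}\label{extend}
Let $F$ be admissible and $\chi\in U_F\cap\Z\Delta$. There is a continuous function $h_{F,\chi}:\bigcup_{F'\supset F}O_{F'}\to\C^*$ whose restriction to each $O_{F'}$, with $F'\supset F$ admissible, is a constant multiple of $\chi\circ\zeta_{F'}$.
\end{Lemma}
\begin{proof}
We treat $F=\{0\}$. The general case is the same argument for the family $\pi_K$.

The algebraic function $\chi\circ\iota_\lambda$ is unchanged when $W_0$ acts on $\lambda$. The map $\mathfrak h_\C/W_0\to\mathfrak c$ is \'etale at $\lambda_0$. So, over a small complex neighborhood $\mathcal U$ of $\gamma$, this function descends to a meromorphic function $h$ on the manifold $\pi^{-1}(\mathcal U)$. It is holomorphic and invertible on $\mathcal X_\Pi^\circ$.

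The complement of $\mathcal X_\Pi^\circ$ in $\pi^{-1}(\mathcal U)$ is a union of irreducible divisors. There is one for each point $y\in\mathfrak c_K$ over $\gamma$ with $|K|=l-1$, that is, for each $W_0$-orbit of rays $\mu$. On a toric fibre we see that $h$ has order $-\langle\chi,\mu\rangle$ along this divisor. If $y$ is real, the orbit contains a $\sigma$-fixed ray, so the order is zero. If $y$ is not real, the divisor does not meet $\Zg$. Since $\mathcal X$ is smooth, $h$ is holomorphic and invertible near $\Zg$.

On $O_{F'}(s)$ with $s>0$, the ratio $h/(\chi\circ\iota_{F'})$ is constant, by equivariance under the torus. By continuity it is also constant for $s=0$.
\end{proof}

Triangulate $\Zg$ compatibly with the subsystems, and order the vertices. Let $\vartheta_{F,\chi}$ be the real $1$-cocycle on the closure of $O_F$ that assigns to an edge the variation of $\arg h_{F,\chi}$ along it. It is additive in $\chi$. For $\eta=\chi_1\wedge\dots\wedge\chi_j$, let $\vartheta_{F,\eta}$ be the antisymmetrized cup product of the $\vartheta_{F,\chi_i}$, and extend linearly to $\bigwedge U_F$.

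Suppose that $\langle F';t'\rangle$ occurs in $\partial\langle F;t\rangle$. By Lemma \ref{extend} and continuity, $h_{F,\chi}/h_{F',\chi}$ is constant on its support. So $\vartheta_{F,\eta}$ and $\vartheta_{F',\eta}$ agree there as cochains. Taking cap products by evaluation on back faces, we conclude from Proposition \ref{incidence} that
\[
\langle F;t\rangle\otimes\eta\longmapsto\vartheta_{F,\eta}\cap\langle F;t\rangle
\]
is a chain map from $\mathcal D_*(\gamma)\otimes\R$ to the real simplicial chains of $\Zg$.

This map respects the filtration by the dimension of the subsystems. On the homology of the graded pieces it is the Poincar\'e duality isomorphism
\[
\mathcal C_F\otimes\textstyle\bigwedge^jU_F\otimes\R\cong H^j(O_F;\R)\overset{\cong}{\longrightarrow}H^{BM}_{\dim O_F-j}(O_F;\R)
\]
onto Borel--Moore homology. The map is therefore a quasi-isomorphism. So $\mathcal D_*(\gamma)$ and $\Zg$ have the same Betti numbers, which completes the proof of Theorem \ref{thmB}. \qed

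\end{document}
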